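\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\I{\mathbb{I}}
\def\i{\mathrm i}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\E{\mathrm E}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\cQ{\mathcal Q}
\def\cT{\mathcal T}
\def\cV{\mathcal V}
\newcommand{\noi}{\noindent}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Scaling diagrams of singular linear random fields on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider sums of a linear random field on $\Z^d$ over rectangles with sides of order $\lambda^{\gamma_1},\dots,\lambda^{\gamma_d}$. The spectral density may be any integrable function built from real analytic functions by products and substitution into positive generalized homogeneous functions, provided it does not concentrate at nonzero frequencies. We prove that, unless the variance of the sums stays bounded, a Gaussian scaling limit exists for every $d$ and every $\gamma$. The normalization is $\lambda^{H(\gamma)}(\log\lambda)^{k(\gamma)/2}$ with $H$ piecewise linear. Outside finitely many hyperplanes the limit is a (possibly skewed) fractional Brownian sheet with Hurst vector $\nabla H(\gamma)\in[0,1]^d$. We compute the whole scaling diagram, logarithmic cases included, under long-range negative dependence with zeros on any set of coordinate hyperplanes, and under long-range and negative dependence with arbitrary oblique axes. This answers several questions of Surgailis \cite{S23}, who treated $d=2$.

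\medskip
\noi{\it Keywords:} linear random field, spectral density, long-range dependence, negative dependence, scaling transition, incongruous scaling, fractional Brownian sheet, resolution of singularities
\end{abstract}

\section{Introduction}

Let $X$ be a stationary random field (RF) on $\Z^d$, $d\ge2$, with spectral density $f$ on $\Pi^d=[-\pi,\pi]^d$. In the frequency domain terminology of \cite{S23}, $X$ is long-range dependent (LRD) if $f(u)\to\infty$ as $u\to0$, negatively dependent (ND) if $f(u)\to0$, and long-range negatively dependent (LRND) if both behaviors occur along suitable sequences. We deal with linear RFs
\begin{equation}\label{X}
X(t)=\sum_{s\in\Z^d}a(t-s)\varepsilon(s),\qquad \sum_{t\in\Z^d} a(t)^2<\infty,
\end{equation}
where the $\varepsilon(s)$ are i.i.d.\ with mean 0 and variance 1. For $\gamma\in\R^d_+$ we look for limits
\begin{equation}\label{lim}
d_{\lambda,\gamma}^{-1}S_{\lambda,\gamma}(x)\ \stackrel{\rm fdd}{\longrightarrow}\ V_\gamma(x)\quad(\lambda\to\infty),\qquad
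S_{\lambda,\gamma}(x):=\sum_{t:\ 1\le t_i\le\lambda^{\gamma_i}x_i}X(t),\quad x\in\R^d_+ .
\end{equation}
The family $\{V_\gamma\}$ is the {\it scaling diagram} of $X$.

Puplinskait\.e and Surgailis \cite{PS15,PS16} discovered that for planar LRD fields $V_\gamma$ may change abruptly at a critical ratio $\gamma_2/\gamma_1$, a phenomenon called {\it scaling transition}; see also \cite{PiS17,S20}. Surgailis \cite{S23} studied the diagram for $d=2$ when $f$ behaves like $L/\rho$ or $L\rho$. Here $\rho(u)=|u_1|^{\upsilon_1}+|u_2|^{\upsilon_2}$ and $L$ is an angular function, which in the LRND case vanishes on one axis. He left open the case $d\ge3$, LRND with zeros on both axes, the logarithmic cases under LRND, and incongruous scaling, in which the axes of the singularity are oblique to the rectangles.

The closest results in higher dimension are those of Bierm\'e, Durieu and Wang \cite{BDW}. They obtained invariance principles with power normalizations, for all $d$, for a model whose spectral density is asymptotic to a positive generalized homogeneous function. LRD moving averages on $\Z^3$ were treated in \cite{S19}, and planar ones with an oblique axis in \cite{PiS21}. Damarackas and Paulauskas \cite{DP} constructed fields with several transition points. In each of these works the form of the singularity is prescribed.

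Our main result, Theorem \ref{main}, does not prescribe it. The theorem shows, for a large class of spectral densities in any dimension, that all limits \eqref{lim} exist and that the diagram is polyhedral, with finitely many Hurst vectors outside finitely many hyperplanes. Proposition \ref{sharp} shows that it is sharp in three respects. Theorems \ref{lrnd}--\ref{nd} give the diagram explicitly in the four situations left open in \cite{S23}, with incongruous scaling treated under LRD and ND.

The proof starts from resolution of singularities. Its use for power-logarithmic asymptotics of integrals is classical \cite{At,Va}. In logarithmic coordinates the variance then becomes a Laplace integral governed by a linear program. The value of the program is $2H(\gamma)$, the dimension of its solution set is the power of the logarithm, and the dual solution is the Hurst vector. The main additional task is to control the oscillation of the Dirichlet kernels.

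Section 2 contains the assumptions and auxiliary facts, and Section 3 the general theorem. Section 4 is devoted to LRD and LRND, and Section 5 to ND.

\smallskip
{\it Notation.} $\R_+=(0,\infty)$, $|x|=\sum|x_i|$, $\e^{-s}=(\e^{-s_1},\dots,\e^{-s_d})$, and $e_1,\dots,e_d$ is the standard basis. The vector $v_J$ is $v$ with the coordinates outside $J$ set to zero. We write $\I$ for indicators, $c,C$ for positive constants, and $\asymp$ for two-sided bounds. Throughout, $T:=\log\lambda\ge1$. Lebesgue measure on a one-point set means the unit mass.

\section{Preliminaries and assumptions}

With $D_n(u)=\sum_{t=1}^n\e^{\i tu}$, the covariance of $d_{\lambda,\gamma}^{-1}S_{\lambda,\gamma}$ is
\begin{equation}\label{cov}
R_{\lambda,\gamma}(x,y)=d_{\lambda,\gamma}^{-2}\int_{\Pi^d}\Delta_\lambda(u)f(u)\,\d u,\qquad
\Delta_\lambda(u):=\prod_{i=1}^dD_{[\lambda^{\gamma_i}x_i]}(u_i)\overline{D_{[\lambda^{\gamma_i}y_i]}(u_i)} .
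\end{equation}
For fixed $x,y$ we have $|\Delta_\lambda|\le CW_\lambda$, where
\[
W_\lambda(u):=\prod_{i=1}^d\big(\lambda^{\gamma_i}\wedge|u_i|^{-1}\big)^2 .
\]
Put $K(x,y;v):=(1-\e^{\i xv})(1-\e^{-\i yv})/v^2$ and $K(x,y;0):=xy$. Then
$n^{-2}D_{[nx]}(v/n)\overline{D_{[ny]}(v/n)}\to K(x,y;v)$ locally uniformly in $v$.

The following fact reduces \eqref{lim} to convergence of covariances. For $d=2$ it goes back to Mallik and Woodroofe \cite{MW}.

\begin{proposition}\label{clt}
If $d_{\lambda,\gamma}\to\infty$ and $R_{\lambda,\gamma}\to R_\gamma$ pointwise, then \eqref{lim} holds, and $V_\gamma$ is centered Gaussian with covariance $R_\gamma$.
\end{proposition}

\noi{\bf Proof.} Take $y=x$. The coefficient of any $\varepsilon(s)$ in $S_{\lambda,\gamma}(x)$ has modulus at most $C\int(\Delta_\lambda f)^{1/2}\d u$. By Cauchy--Schwarz, the set $\{\min|u_i|<\delta\}$ contributes at most $C\delta^{1/2}d_{\lambda,\gamma}$ to this integral. Its complement contributes at most $C_\delta$. So the coefficients are $o(d_{\lambda,\gamma})$ uniformly in $s$, and Lindeberg's theorem applies to every linear combination of the sums. \hfill$\Box$

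\begin{definition}
Let $\upsilon\in\R^m_+$ and $p\in\R$. A function $\Lambda$ on $\R^m\setminus\{0\}$ is {\it $(\upsilon,p)$-homogeneous} if it is continuous, strictly positive, and
$\Lambda(r^{1/\upsilon_1}v_1,\dots,r^{1/\upsilon_m}v_m)=r^p\Lambda(v)$ for all $r>0$.
\end{definition}

These are the functions $L\rho^p$, where $\rho(v):=\sum|v_j|^{\upsilon_j}$ and $L$ is a positive continuous angular function as in \cite{S23}.

\begin{definition}
$\cF$ is the smallest class of a.e.\ defined functions on $\Pi^d$ such that:

(i) it contains all strictly positive continuous functions, and all functions $\not\equiv0$ which are real analytic in a connected neighborhood of $\Pi^d$;

(ii) if $g_1,\dots,g_m\in\cF$, then $g_1\cdots g_m\in\cF$, and $\Lambda(g_1,\dots,g_m)\in\cF$ for all $\upsilon,p$ and all $(\upsilon,p)$-homogeneous $\Lambda$.
\end{definition}

In particular $|g|^p\in\cF$ for $g\in\cF$ and $p\in\R$, and the positive members of $\cF$ are closed under sums, quotients, maxima and minima.

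\medskip
\noi{\bf Assumption (F)} \ The spectral density $f$ belongs to $\cF$.

\medskip
\noi{\bf Assumption (A)} \ For every $\delta>0$ there is a function $\omega_\delta(r)\to0$ $(r\to0)$ such that, for each $i$, almost all $(u_j)_{j\ne i}$ and all intervals $J\subset\Pi$ of length at most $r$,
\[
\int_J\I(|u_i|>\delta)f(u)\,\d u_i\le\omega_\delta(r)\int_\Pi f(u)\,\d u_i .
\]

Assumption (A) excludes cyclical long memory. It holds if, outside each neighborhood of the origin,
\[
f(u)\asymp\prod_i|u_i|^{\mu_i}\prod_l|p_l(u)|^{w_l}
\]
with $\mu_i>-1$, $w_l\ge0$ and finitely many algebraic or trigonometric polynomials $p_l\not\equiv0$. Indeed, as a function of $u_i$ each $p_l$ lies in a fixed finite-dimensional space of analytic functions. Compactness of the unit spheres then gives $\sup_{u_i}\prod|p_l|^{w_l}\le C_\delta\int_{\delta<|u_i|\le\pi}\prod|p_l|^{w_l}\d u_i$ for $\delta<\pi$.

Thus, subject to integrability, (F) and (A) hold for the LRD, ND, LRND and hyperbolic model densities $L\rho^p\prod|u_i|^{\mu_i}$. They hold for $|q|^{p}$, where $q$ is any trigonometric polynomial vanishing only at $0$, however degenerate that zero is. They also hold for densities with a curved axis, such as $((u_2-u_1^3)^2+u_1^{10})^{p}$.

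\begin{definition}
Let $r_h(x,y)=\frac12(x^{2h}+y^{2h}-|x-y|^{2h})$ for $0<h\le1$ and, as in \cite{S20}, $r_0(x,y)=\frac12(1+\I(x=y))$. The {\it fractional Brownian sheet} (FBS) $B_h$ with Hurst vector $h\in[0,1]^d$ is the centered Gaussian RF with covariance $\prod r_{h_i}(x_i,y_i)$. A {\it skewed FBS} with Hurst vector $h$ is a centered Gaussian RF with covariance
\begin{equation}\label{skew}
\prod_{i\notin I}r_{h_i}(x_i,y_i)\int_{\R^I}\kappa(\sgn v)\prod_{i\in I}K(x_i,y_i;v_i)|v_i|^{1-2h_i}\,\d v,\qquad I=\{i:0<h_i<1\},
\end{equation}
where $\kappa\not\equiv0$ is an even nonnegative function on $\{-1,1\}^I$.
\end{definition}

Recall that for $0<h<1$
\begin{equation}\label{fbm}
\int_\R K(x,y;v)|v|^{1-2h}\d v=\varkappa(h)r_h(x,y),\qquad \varkappa(h):=\frac{\pi}{h\Gamma(2h)\sin\pi h}.
\end{equation}
So a skewed FBS with constant $\kappa$ is a multiple of $B_h$. For $h\in(0,1)^d$, Makogin and Mishura \cite{MM} showed that \eqref{skew} describes all coordinatewise self-similar Gaussian RFs with stationary rectangular increments, and that the field determines $\kappa$.

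\medskip
We need three lemmas. The first rests on Hironaka's theorem \cite{Hi} in the following form; see \cite{At} and \cite[Thm.~2.3]{Wa}. {\it Let $G\not\equiv0$ be real analytic near a point of $\R^d$. There are a neighborhood $O$ of this point, a real analytic $d$-manifold $Y$, and a proper analytic map $\varphi:Y\to O$ which is a diffeomorphism over $O\setminus\{G=0\}$, with the following property. Every point of $Y$ is the center of local coordinates in which $G\circ\varphi$ and the Jacobian of $\varphi$ are monomials times nonvanishing analytic functions.}

\begin{lemma}\label{charts}
Under (F) there is a finite family of `charts' $(\psi,\beta,\theta)$ such that, for all measurable $\phi\ge0$,
\begin{gather}
\int_{\Pi^d}\phi f\,\d u=\sum_{\rm charts}\int_{\R_+^d}\phi(\psi(s))\,\theta(\e^{-s})\,\e^{-\beta\cdot s}\d s,\label{ch1}\\
\int_{\R_+^d}\phi(\psi(s))\,\e^{-\beta\cdot s}\d s\le C\int_{\Pi^d}\phi f\,\d u\quad\text{for each chart.}\label{ch2}
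\end{gather}
Here $\beta\in\R^d_+$, the function $\theta\ge0$ is continuous on $[0,1]^d$, and $\psi:\R^d_+\to\Pi^d$ has the form
\begin{equation}\label{psi}
\psi_i(s)=\e^{-\alpha_i\cdot s}\,U_i(\e^{-Ms}).
\end{equation}
In \eqref{psi}, $\alpha_i\in[0,\infty)^d$, $M$ is an invertible matrix with nonnegative entries, and $U_i$ is a real power series which converges absolutely and has no zeros on $[0,1]^d$.
\end{lemma}

\noi{\bf Proof.} Let $G$ be the product of the functions $u_i$, $\pi^2-u_i^2$ $(1\le i\le d)$ and the finitely many analytic functions from which $f$ is built. Apply Hironaka's theorem at each point of $\Pi^d$. By unique factorization of convergent power series, each factor of $G\circ\varphi$ is locally a monomial times a unit. After a dilation of the local coordinates $\zeta$, they cover $[-1,1]^d$, and all units converge absolutely and have no zeros there.

Take a finite continuous partition of unity on $\Pi^d$ with compact supports in the sets $O$. The preimages of these supports are compact. On each of them take a finite continuous partition of unity subordinate to the cubes $(-1,1)^d$. Split every cube into its $2^d$ open orthants. On each orthant $G\circ\varphi$ has no zeros, so $\varphi$ is injective there, and the image lies either inside or outside $\Pi^d$. Keep the orthants of the first kind and put $\zeta_j=\pm\e^{-s_j}$. We obtain injective maps $\psi$ of the form \eqref{psi}, and continuous cutoffs $\theta_0\ge0$, with
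\[
\int_{\Pi^d}\phi f\,\d u=\sum\int_{\R^d_+}(\phi f)(\psi(s))\,|\det\psi'(s)|\,\theta_0(\e^{-s})\,\d s .
\]

Call a function of $s$ {\it monomial} if it equals $\e^{-b\cdot s}\epsilon(\e^{-s})$, where $b\in\R^d$ and $\epsilon$ is continuous without zeros on $[0,1]^d$. The Jacobian $\det\psi'$ and the pullbacks of the functions of type (i) used in $f$ are monomial. Products of monomial functions are monomial. We may cut $\R^d_+$ into finitely many simplicial cones and parametrize each by $s=M's'$, $s'\in\R_+^d$. Since $M'$ is invertible with nonnegative entries, this preserves all the properties above.

Suppose that $g_1,\dots,g_m$ are monomial with exponents $b_1,\dots,b_m$, and let $\Lambda$ be $(\upsilon,p)$-homogeneous. Subdivide so that on each cone one of the forms $\upsilon_jb_j\cdot s$, say the first, is the smallest. In the new coordinates $\upsilon_jb_j-\upsilon_1b_1\in[0,\infty)^d$. With $r=\e^{-\upsilon_1b_1\cdot s}$, the vector $(g_j/r^{1/\upsilon_j})_j$ is then a continuous function of $\e^{-s}\in[0,1]^d$, and its first coordinate has no zeros. Hence $\Lambda(g_1,\dots,g_m)=r^p\Lambda((g_j/r^{1/\upsilon_j})_j)$ is monomial.

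After finitely many such steps $f(\psi(s))|\det\psi'(s)|=\e^{-\beta\cdot s}\epsilon(\e^{-s})$ with $\epsilon>0$ in every chart. This gives \eqref{ch1} with $\theta=\theta_0\epsilon$. Injectivity of $\psi$ gives \eqref{ch2}, and \eqref{ch2} with $\phi=1$ forces $\beta\in\R_+^d$. \hfill$\Box$

\begin{lemma}\label{laplace}
Let $\Psi$ be a minimum of finitely many affine functions on $[0,\infty)^d$, tending to $-\infty$ at infinity. Let $P$ be the polytope of its maximizers, $k=\dim P$, and $\mathcal E$ the linear space parallel to $P$. Put $\cQ=Q+\mathcal E^\perp$, where $Q$ is a unit cube in $\mathcal E$. Suppose that measurable functions $G_\lambda$ vanish outside $\R_+^d$ and satisfy
\[
|G_\lambda(s)|\le C\exp\{T(\Psi(s/T)-\max\Psi)\}.
\]
Then $|G_\lambda(T\sigma+z)|\le C\e^{-c|z|}$ for $\sigma\in P$, $z\in\cQ$, and
\[
T^{-k}\int_{\R^d} G_\lambda(s)\,\d s=\int_P\d\sigma\int_\cQ G_\lambda(T\sigma+z)\,\d z+o(1).
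\]
\end{lemma}

\noi{\bf Proof.} By Fubini's theorem the identity is exact when $P$ is replaced by its affine hull. Hoffman's bound \cite{Ho} says that the distance to a nonempty polyhedron is at most a constant times the largest violation of its defining inequalities. Hence $\max\Psi-\Psi(s)\ge c\dist(s,P)$ on $[0,\infty)^d$. For $\sigma$ in the affine hull and $z\in\cQ$ it follows that
\[
|G_\lambda(T\sigma+z)|\le C\e^{-c\dist(T\sigma+z,\,TP)}\le C\e^{-c'|z|-c'T\dist(\sigma,P)} .
\]
So the integral over $\sigma\notin P$ tends to zero. \hfill$\Box$

\medskip
The third lemma is a standard variant of the Riemann--Lebesgue lemma.

\begin{lemma}\label{RL}
Let $\Omega\subset\R^d$ be open and connected, and let $\Phi\in L^1(\Omega)$. Let $\cV$ be a finite-dimensional space of real analytic functions on $\Omega$ containing the constants. Then $\int_\Omega\Phi\,\e^{\i\Theta}\d z\to0$ as $\Theta\to\infty$ in $\cV/\R$.
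\end{lemma}

\noi{\bf Proof.} Let $1,g_1,\dots,g_n$ be a basis of $\cV$, and let $m$ be the image of $\Phi\,\d z$ under $g=(g_1,\dots,g_n)$. The vectors $\partial_jg(z)$, $j\le d$, $z\in\Omega$, span $\R^n$. So the analytic map $(z^1,\dots,z^n)\mapsto\sum_l g(z^l)$ has rank $n$ at some point of $\Omega^n$, hence almost everywhere. Therefore $m^{*n}$ is absolutely continuous, and $\widehat m^{\,n}$ vanishes at infinity. \hfill$\Box$

\section{General singularities}

\begin{theorem}\label{main}
Let $X$ be a linear RF \eqref{X} whose spectral density satisfies (F) and (A). Then:
\begin{itemize}
\item There are a continuous function $H$ on $\R_+^d$ with finitely many linear pieces, and integers $k(\gamma)\in\{0,\dots,d\}$, with the following property. For every $\gamma\in\R^d_+$ and
\[
d_{\lambda,\gamma}:=\lambda^{H(\gamma)}(\log\lambda)^{k(\gamma)/2},
\]
the covariances $R_{\lambda,\gamma}$ converge pointwise to a limit $R_\gamma$, and $R_\gamma(x,x)>0$ for all $x\in\R_+^d$.
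\item If $\int_{\Pi^d}f(u)\prod u_i^{-2}\d u=\infty$, then \eqref{lim} holds for every $\gamma$, where $V_\gamma$ is the centered Gaussian RF with covariance $R_\gamma$.
\item For $\gamma$ outside a finite union of hyperplanes through the origin, $R_\gamma$ is the covariance of a skewed FBS with Hurst vector $\nabla H(\gamma)$. If $f$ is even in each coordinate, this RF is a multiple of $B_{\nabla H(\gamma)}$.
\end{itemize}
\end{theorem}

If the integral in the second item is finite, the variances of $S_{\lambda,\gamma}(x)$ are bounded by \eqref{cov}, and no nonzero limit with $d_{\lambda,\gamma}\to\infty$ is possible.

\medskip
\noi{\bf Proof.} {\it Step 1: the normalization.} In a chart of Lemma \ref{charts} we have $|\psi_i(s)|\asymp\e^{-\alpha_i\cdot s}$. Hence
\[
W_\lambda(\psi(s))\e^{-\beta\cdot s}\asymp\e^{T\Psi_\gamma(s/T)},\qquad
\Psi_\gamma(s):=2\sum_{i=1}^d\gamma_i\wedge(\alpha_i\cdot s)-\beta\cdot s .
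\]
The function $\Psi_\gamma$ satisfies the conditions of Lemma \ref{laplace}. Let $2H(\gamma)$ be the largest value of $\max\Psi_\gamma$ over the charts, and let $k(\gamma)$ be the largest $\dim P$ among the charts attaining it. Call a chart {\it dominant} if it attains both. By Lemma \ref{laplace}, the other charts contribute $o(d^2_{\lambda,\gamma})$ to $\int W_\lambda f$ and to $\int\Delta_\lambda f$.

Since $p\wedge q=\min_{0\le h\le1}(hp+(1-h)q)$, linear programming duality gives
\begin{equation}\label{dual}
H(\gamma)=\max_{\rm charts}\ \min\Big\{\gamma\cdot h:\ h\in[0,1]^d,\ \ 2\sum_i(1-h_i)\alpha_i\le\beta\ \text{coordinatewise}\Big\}.
\end{equation}
Each minimum is over a polytope that does not depend on $\gamma$. So $H$ is continuous with finitely many linear pieces.

\smallskip
\noi{\it Step 2: local limits.} Fix $\gamma$ and a dominant chart. Let $P^\circ$ be the relative interior of $P$, and $|P|$ its $k(\gamma)$-dimensional volume. The functions $\gamma_i\wedge(\alpha_i\cdot s)$ are concave and their sum is affine on $P$. So each is affine on $P$, and $\alpha_i\cdot s-\gamma_i$ does not change sign there. Consequently the sets
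\begin{gather*}
I_0=\{i:\alpha_i\cdot\sigma<\gamma_i\},\qquad I=\{i:\alpha_i\cdot\sigma=\gamma_i\},\qquad I_1=\{i:\alpha_i\cdot\sigma>\gamma_i\},\\
I_{00}=\{i:\alpha_i\cdot\sigma=0\}\subset I_0,\qquad Z=\{j:\sigma_j=0\}
\end{gather*}
are the same for all $\sigma\in P^\circ$. Let $\Omega=\{z\in\R^d:z_j>0,\ j\in Z\}$ and $\cQ'=\cQ\cap\Omega$. The set $\Omega$ is invariant under translations in $\mathcal E$, so $\cQ'$ has positive measure.

Let $\sigma\in P^\circ$. The point $s=T\sigma+z$ lies in $\R^d_+$ for all large $T$ if $z\in\Omega$, and for no $T$ otherwise. For $z\in\Omega$,
\[
\theta(\e^{-s})\to\bar\theta(z),\qquad \lambda^{\alpha_i\cdot\sigma}\psi_i(s)\to\xi_i(z):=\e^{-\alpha_i\cdot z}\bar U_i(z).
\]
Here $\bar\theta$ and $\bar U_i$ depend on $z_Z$ only and not on $\sigma$, and $\bar U_i$ has a constant nonzero sign. Since $\Psi_\gamma(\sigma)=2H(\gamma)$,
\[
\lambda^{-2H(\gamma)}W_\lambda(\psi(s))\e^{-\beta\cdot s}\to\bar W(z):=\e^{-\beta\cdot z}\prod_{i\in I_0}\xi_i^{-2}\prod_{i\in I}(1\wedge\xi_i^{-2})>0 .
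\]
By Lemma \ref{laplace}, $\bar W$ is integrable on $\cQ'$, and
\begin{equation}\label{mass}
d_{\lambda,\gamma}^{-2}\int W_\lambda f\,\d u\ \to\sum_{\rm dominant}|P|\int_{\cQ'}\bar\theta\,\bar W\,\d z\ >\ 0 .
\end{equation}
The limit is positive because, by \eqref{ch2}, it is at least $c|P|\int_{\cQ'}\bar W\d z$ for any dominant chart. As $W_\lambda(u)\uparrow\prod u_i^{-2}$, we see that $d_{\lambda,\gamma}\to\infty$ exactly when $\int f\prod u_i^{-2}\d u=\infty$. So the second item follows from the first and Proposition \ref{clt}.

Put
\begin{gather*}
q(z)=\bar\theta(z)\,\e^{-\beta\cdot z}\prod_{i\in I_{00}}|1-\e^{\i\xi_i}|^{-2}\prod_{i\in I_0\setminus I_{00}}\xi_i^{-2},\\
\Phi(z)=q(z)\prod_{i\in I_1}x_iy_i\prod_{i\in I}K(x_i,y_i;\xi_i).
\end{gather*}
Since $0<|\xi_i|\le\pi$ for $i\in I_{00}$, we have $|\Phi|\le C\bar W$. By Lemma \ref{laplace} and dominated convergence, the chart contributes to $R_{\lambda,\gamma}(x,y)$ the amount
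\begin{equation}\label{contr}
\int_{P}\d\sigma\int_{\cQ'}\Phi(z)\prod_{i\in I_0}\big(1-\e^{\i[\lambda^{\gamma_i}x_i]\psi_i(T\sigma+z)}\big)\big(1-\e^{-\i[\lambda^{\gamma_i}y_i]\psi_i(T\sigma+z)}\big)\,\d z+o(1).
\end{equation}

\smallskip
\noi{\it Step 3: the functions $1$ and $\xi_i$, $i\in I_{00}$, are linearly independent on $\Omega$.} Suppose that $\sum_{I_{00}}c_i\xi_i\equiv c_0$ with $c_l=1$ for some $l\in I_{00}$. Let
\[
\mathcal U=\Big\{u\in\Pi^d:\ |u_l|>\delta,\ \Big|\sum_{i\in I_{00}}c_iu_i-c_0\Big|<r\Big\}.
\]
The $l$th factor of $W_\lambda$ is at least $\pi^{-2}$ on $\Pi^d$ and at most $\delta^{-2}$ on $\mathcal U$. By (A) and \eqref{mass},
\[
\limsup_{\lambda\to\infty} d_{\lambda,\gamma}^{-2}\int_{\mathcal U}W_\lambda f\,\d u\le C\delta^{-2}\omega_\delta(2r).
\]
On the other hand, $\psi(T\sigma+z)\in\mathcal U$ for large $T$ whenever $|\xi_l(z)|>\delta$. By \eqref{ch2}, Lemma \ref{laplace} and Fatou's lemma, the left side is at least $c\int_{\cQ'}\I(|\xi_l|>\delta)\bar W\d z$. This bound does not depend on $r$ and is positive for small $\delta$. Letting $r\to0$ gives a contradiction.

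\smallskip
\noi{\it Step 4: the oscillating terms.} Fix $\sigma\in P^\circ$. Multiplying out the product in \eqref{contr} gives terms $\pm\e^{\i\Theta_\lambda}$ with
\begin{equation}\label{phase}
\Theta_\lambda(z)=\sum_{i\in I_0}N_i\,\psi_i(T\sigma+z),\qquad N_i=\nu_i\lambda^{\gamma_i}+O(1),\qquad N_i=0\ \text{ if }\ \nu_i=0 .
\end{equation}
We claim that for any phase of the form \eqref{phase}:
\begin{itemize}
\item[(a)] $\int_{\cQ'}\Phi\,\e^{\i\Theta_\lambda}\d z$ converges as $\lambda\to\infty$;
\item[(b)] the limit is $0$ if $\nu\ne0$ and the $\gamma_i$ with $\nu_i\ne0$ are pairwise distinct.
\end{itemize}
Expand $U_i$ in \eqref{psi} and collect equal powers of $\lambda$. Their exponents are $-r$ with $r=\alpha_i\cdot\sigma+n\cdot M\sigma$, $n\in\{0,1,\dots\}^d$, and only finitely many distinct $r$ lie in a bounded set. So for each $z\in\Omega$
\[
\psi_i(T\sigma+z)=\sum_{\alpha_i\cdot\sigma\le r\le|\gamma|}\lambda^{-r}\psi_{i,r}(z)+o(\lambda^{-|\gamma|}),\qquad \psi_{i,\alpha_i\cdot\sigma}=\xi_i\qquad(i\in I_0).
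\]
Each $\psi_{i,r}$ is a finite sum of exponentials times power series in those variables $\e^{-(Mz)_l}$ for which $(M\sigma)_l=0$. These variables lie in $(0,1)$, so $\psi_{i,r}$ is analytic on $\Omega$. Moreover, $\psi_{i,r}(z+t\sigma)=\e^{-rt}\psi_{i,r}(z)$.

Let $\cV_r$ be the span of the $\psi_{i,r}$, $i\in I_0$, with the constants added when $r=0$. By the last identity the sum $\cV$ of the spaces $\cV_r$ is direct. Pointwise on $\Omega$,
\[
\Theta_\lambda=\sum_{i\in I_{00}}N_i\xi_i+\sum_{0<r\le|\gamma|}\ \sum_{i\in I_0}\nu_i\lambda^{\gamma_i-r}\psi_{i,r}+o(1),
\]
and the $o(1)$ may be dropped by dominated convergence.

If $\nu_i\ne0$ for some $i\in I_{00}$, the first sum tends to infinity in $\cV_0/\R$ by Step 3, and the integral tends to $0$ by Lemma \ref{RL}. Otherwise the first sum vanishes. The second is a finite sum of powers of $\lambda$ with coefficients in $\bigoplus_{r>0}\cV_r$, so it either converges or tends to infinity. Dominated convergence in the first case, and Lemma \ref{RL} in the second, give (a). Under the condition of (b), take $i$ with $\nu_i\ne0$ and $r=\alpha_i\cdot\sigma<\gamma_i$. In the $\cV_r$-component the coefficient of $\lambda^{\gamma_i-r}$ is $\nu_i\xi_i\ne0$. So the sum tends to infinity, which proves (b).

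By (a) and bounded convergence in $\sigma$, \eqref{contr} converges. Thus $R_\gamma$ exists.

To prove $R_\gamma(x,x)>0$, take $y=x$, so that all contributions are nonnegative. By \eqref{mass} some dominant chart has $\int_{\cQ'}\bar\theta\bar W\d z>0$. For $i\in I$ we have $\xi_i(z+t\sigma)=\e^{-t\gamma_i}\xi_i(z)$, so $K(x_i,x_i;\xi_i)>0$ a.e. Hence $\Phi\,\d z$ can be normalized to a probability on $\cQ'$. Apply (b) to the nonzero integer multiples of $[\lambda^{\gamma_i}x_i]\psi_i(T\sigma+z)$, for one $i\in I_0$ at a time. It shows that each of these phases is asymptotically uniform modulo $2\pi$. So for a small $\eta>0$ and large $\lambda$, all factors of the product in \eqref{contr} exceed $\eta$ with probability at least $1/2$. The inner integral therefore has a positive limit for each $\sigma\in P^\circ$. This proves the first item.

\smallskip
\noi{\it Step 5: generic $\gamma$.} Remove the hyperplanes $\gamma_i=\gamma_j$, and finitely many hyperplanes outside which $H$ is differentiable. Next, consider each chart and each pair of index sets $(I,Z)$ for which the vectors $\alpha_i$ $(i\in I)$, $e_j$ $(j\in Z)$ are linearly dependent. Choose a nontrivial relation $\sum_Ic_i\alpha_i+\sum_Zc_j'e_j=0$, note that $(c_i)\ne0$, and remove the hyperplane $\sum_Ic_i\gamma_i=0$. For the remaining $\gamma$, the vectors belonging to the sets $I,Z$ of Step 2 are linearly independent. Otherwise the scalar product of the chosen relation with $\sigma$ would put $\gamma$ on a removed hyperplane.

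By (b), only the terms with $\nu=0$ survive in \eqref{contr}. Its limit is
\begin{equation}\label{star}
|P|\prod_{i\in I_1}x_iy_i\prod_{i\in I_0}2r_0(x_i,y_i)\int\prod_{i\in I}K(x_i,y_i;v_i)\,m(\d v),
\end{equation}
where $m$ is the image under $(\xi_i)_{i\in I}$ of the measure $q(z)\d z$ on $\cQ'$. The measure $m$ is carried by one open orthant of $\R^I$ and integrates $\prod_I(1\wedge v_i^{-2})$.

For $i\in I$ choose $\eta_i\in\R^d$ with $(\eta_i)_Z=0$ and $\alpha_l\cdot\eta_i=\I(l=i)$ for $l\in I$. All these linear forms vanish on $\mathcal E$, so we may take $\eta_i\in\mathcal E^\perp$. Define $h_i$ by
\[
2-2h_i=\Big(\beta-2\sum_{l\in I_0}\alpha_l\Big)\cdot\eta_i .
\]
Note that $\alpha_l\cdot\eta_i=0$ for $l\in I_{00}$, because such an $\alpha_l$ is supported in $Z$. Translation by $t\eta_i$ preserves $\cQ'$ and the $\xi_l$ with $l\in I\setminus\{i\}$. It multiplies $\xi_i$ by $\e^{-t}$ and $q$ by $\e^{-t(2-2h_i)}$. So $\prod_I|v_i|^{2h_i-2}m(\d v)$ is invariant under all coordinatewise dilations. By uniqueness of Haar measure, $m$ is a multiple of $\prod_I|v_i|^{1-2h_i}\d v$ on its orthant. If $m\ne0$, the integrability noted above forces $0<h_i<1$.

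Put $h_i=1$ on $I_1$, $h_i=0$ on $I_0$, and $\eta_i=0$ on both sets. For every $i$ and all small $t$ of either sign, $\sigma+t\eta_i\in[0,\infty)^d$ and
\[
2H(\gamma+te_i)\ge\Psi_{\gamma+te_i}(\sigma+t\eta_i)=2H(\gamma)+2th_i .
\]
Since $H$ is differentiable at $\gamma$, it follows that $h=\nabla H(\gamma)$. Thus all dominant charts with $m\ne0$ have the same $h$, and hence the same $I_0,I,I_1$. Summing \eqref{star} gives \eqref{skew}. As $R_\gamma$ is real, $\kappa$ may be replaced by its even part.

Finally, let $f$ be even in each coordinate. Then $R_\gamma$ is invariant under the exchange of $x_i$ and $y_i$ for any one $i$. In \eqref{skew} this exchange flips the $i$th argument of $\kappa$. Averaging over all flips makes $\kappa$ constant. \hfill$\Box$

\medskip
Every even integrable $f\ge0$ is the spectral density of a Gaussian linear RF. So the following examples need only specify $f$.

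\begin{proposition}\label{sharp}
{\rm(i)} Theorem \ref{main} fails without (A), whatever the normalization.

{\rm(ii)} `Skewed FBS' cannot be replaced by `multiple of FBS'.

{\rm(iii)} Every continuous function $H$ on $\R^d_+$ with finitely many linear pieces, whose gradients lie in $(0,1)^d$, occurs in Theorem \ref{main}.
\end{proposition}

\noi{\bf Proof.} (i) Let $f(u)=(1+\cos u_1+u_2^2)^{-3/4}\in\cF$. Then $\int f\,\d u_1\asymp|u_2|^{-1/2}$ and $\int(\pi-|u_1|)f\,\d u_1\le C$. Also
\[
\big||D_n(u_1)|^2-\I(n\text{ odd})\big|\le2n^3(\pi-|u_1|).
\]
So the variance of the sum over an $n_1\times n_2$ rectangle is $O(n_1^3n_2)$ for even $n_1$, and at least $cn_2^{3/2}-Cn_1^3n_2$ for odd $n_1$. Let $\gamma_2>6\gamma_1$, and let $\lambda\to\infty$ with $[\lambda^{\gamma_1}x_1]\equiv2\pmod 4$. Then $\E S_{\lambda,\gamma}(x)^2/\E S_{\lambda,\gamma}(x_1/2,x_2)^2\to0$. For Gaussian $X$, any limit in \eqref{lim} must therefore vanish at every $x$.

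(ii) For $f(u)=2+\sgn(u_1u_2)$, dominated convergence gives \eqref{skew} with $h=(\frac12,\frac12)$ and nonconstant $\kappa$, for every $\gamma$.

(iii) Let $f(u)=\exp\{2H(s)-|s|\}$, where $s_i=\log(\pi/|u_i|)$. This function is integrable. A continuous piecewise linear function on a convex domain is a maximum of minima of its linear pieces \cite{Ov}, so $f\in\cF$. Assumption (A) holds because $H$ is Lipschitz. The difference between $2\sum(T\gamma_i\wedge s_i)-2|s|+2H(s)$ and $2TH(\gamma)$ lies between $-C|s-T\gamma|$ and $-c|s-T\gamma|$. Hence $\int W_\lambda f\,\d u\asymp\lambda^{2H(\gamma)}$, and \eqref{mass} identifies the exponent. \hfill$\Box$

\section{Long-range and long-range negative dependence}

\noi{\bf Assumption (F)$_{\rm LRND}$} \ On $\Pi^d$,
\[
f(u)=\ell(u)\Lambda(u)\prod_{i=1}^d|u_i|^{\mu_i},\qquad \mu_i>-1,\qquad 0<w<\sum_{i=1}^d\frac{1+\mu_i}{\upsilon_i},
\]
where $\Lambda$ is even and $(\upsilon,-w)$-homogeneous, and $\ell>0$ is continuous with $\ell(0)=1$.

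\medskip
The upper bound on $w$ is the integrability condition. LRD is the case $\mu=0$, $w=1$. A density $L/\rho$ whose angular function vanishes to order $\mu_i$ on $\{u_i=0\}$, and nowhere else, has $w=1+\sum\mu_i/\upsilon_i$. Define
\begin{gather*}
h_i^0=\frac{(1-\mu_i)_+}2,\qquad c_i=\frac{2(1-h^0_i)}{\upsilon_i},\qquad w_*=w-\sum_i\frac{(\mu_i-1)_+}{\upsilon_i},\\
\tau_i=\gamma_i\upsilon_i,\qquad \chi(t)=w_*t-\sum_ic_i(t-\tau_i)_+\quad(t\ge0).
\end{gather*}
Since $w_*<\sum c_i$, the maximizers of $\chi$ form a point or a compact interval $\cT$. Let $\tau$ be its midpoint. For $w_*>0$ this is a weighted quantile of the numbers $\tau_i$, while for $w_*\le0$ we have $\tau<\min\tau_i$.

Put $I_1=\{i:\tau_i<\tau\}$ and $I=\{i:\tau_i=\tau\}$. Divide the indices with $\tau_i>\tau$ into $J_<,J_=,J_>$ according as $\mu_i<1$, $\mu_i=1$ or $\mu_i>1$. The set $\cB=I_1\cup I\cup J_>$ is never empty, and $I=\emptyset$ if $\dim\cT=1$. Let $\mathcal D=\R^\cB$ if $\dim\cT=0$, and $\mathcal D=\{v_\cB:1<\rho(v_\cB)<\e\}$ if $\dim\cT=1$.

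\begin{theorem}\label{lrnd}
Let $X$ in \eqref{X} satisfy (F)$_{\rm LRND}$. Exclude the case where $w_*<0$ and all $\mu_i>1$, in which the variances are bounded. Then:
\begin{itemize}
\item For every $\gamma\in\R_+^d$, \eqref{lim} holds with a Gaussian limit and
\[
H(\gamma)=\gamma\cdot h^0+\tfrac12\chi(\tau),\qquad k(\gamma)=\dim\cT+\#J_= .
\]
\item If $w_*\ge0$, the covariance of the limit is
\begin{equation}\label{R}
\kappa_\gamma\prod_{i\in I_1}x_iy_i\prod_{i:\,\tau_i>\tau}r_{h_i^0}(x_i,y_i)
\int_{\mathcal D}\Lambda(v_\cB)\prod_{i\in I}K(x_i,y_i;v_i)\prod_{i\in J_>}\frac2{v_i^2}\prod_{i\in\cB}|v_i|^{\mu_i}\,\d v_\cB,
\end{equation}
where
\[
\kappa_\gamma=\prod_{i\in J_<}\varkappa(h_i^0)\int_\cT\prod_{i\in J_=}4\Big(\gamma_i-\frac t{\upsilon_i}\Big)\d t .
\]
If $w_*<0$, the same holds with $\mathcal D$, $\Lambda$, $v_i^2$ replaced by $\Pi^\cB$, $\ell\Lambda$, $|1-\e^{\i v_i}|^2$.
\item If $\#I\le1$, in particular if the $\tau_i$ are distinct, then $V_\gamma$ is a multiple of $B_h$, where
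\begin{equation}\label{h}
h_i=1\ \ (\tau_i<\tau),\qquad h_i=h_i^0+\frac{\upsilon_i}2\Big(w_*-\sum_{l\in I_1}c_l\Big)\ \ (\tau_i=\tau),\qquad h_i=h_i^0\ \ (\tau_i>\tau).
\end{equation}
\item Scaling transition occurs, in the sense that \eqref{h} depends on $\gamma$, if and only if $w_*>0$.
\end{itemize}
\end{theorem}

\noi{\bf Proof.} In each orthant substitute $u_i=\pm\pi\e^{-s_i}$. Then $W_\lambda(u)f(u)\prod|u_i|\asymp\e^{T\Psi(s/T)}$, where
\[
\Psi(s)=w\min_i\upsilon_is_i+\sum_i\big(2(\gamma_i\wedge s_i)-(1+\mu_i)s_i\big).
\]
By the two bounds on $w$, Lemma \ref{laplace} applies to $\Psi$. For $t\ge0$,
\[
\max_{s_i\ge t/\upsilon_i}\big(2(\gamma_i\wedge s_i)-(1+\mu_i)s_i\big)=2h_i^0\gamma_i-\frac{(\mu_i-1)_+}{\upsilon_i}\,t-c_i(t-\tau_i)_+ .
\]
Write $w\min\upsilon_is_i$ as the maximum of $wt$ over $0\le t\le\min\upsilon_is_i$, and maximize over $s$ first. This gives $\max\Psi=2\gamma\cdot h^0+\chi(\tau)$. It also shows that $P$ consists of the points with
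\[
\sigma_i=t/\upsilon_i\ \ (i\in\cB),\qquad \sigma_i=\gamma_i\ \ (i\in J_<),\qquad t/\upsilon_i\le\sigma_i\le\gamma_i\ \ (i\in J_=),\qquad t\in\cT .
\]
So $\dim P=\dim\cT+\#J_=$.

Let $w_*\ge0$ and $\sigma\in P^\circ$, so that $t>0$. At $s=T\sigma+z$ we have $u_i=\lambda^{-\sigma_i}v_i$ with $v_i=\pm\pi\e^{-z_i}$. Since $\upsilon_i\sigma_i=t$ on $\cB$ and $\upsilon_i\sigma_i>t$ off $\cB$, we get $\lambda^{-wt}\ell(u)\Lambda(u)\to\Lambda(v_\cB)$.

Divide the $i$th factor of $\Delta_\lambda$ by $\lambda^{2(\gamma_i\wedge\sigma_i)}$. The quotient tends to $x_iy_i$ for $i\in I_1$, and to $K(x_i,y_i;v_i)$ for $i\in I\cup J_<$. For $i\in J_=\cup J_>$ it equals $v_i^{-2}+o(1)$ times the oscillating factor in \eqref{contr}. The phases are now linear in $v$, and each is either zero or has a coefficient tending to infinity. By the Riemann--Lebesgue lemma the oscillating factors may be replaced by $2r_0(x_i,y_i)$. Lemma \ref{laplace} therefore gives
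\[
R_\gamma(x,y)=|P|\prod_{I_1}x_iy_i\int_{\{z\in\cQ\}}\Lambda(v_\cB)\prod_{I\cup J_<}K(x_i,y_i;v_i)\prod_{J_=\cup J_>}\frac{2r_0(x_i,y_i)}{v_i^2}\prod_{i=1}^d|v_i|^{\mu_i}\,\d v,
\]
where all signs of the $v_i$ are included.

The integrand, as a measure in $z$, is invariant under translations in $\mathcal E$. This is clear in the directions $J_=$. In the $t$-direction, present when $\dim\cT=1$, it is the equation $\chi'(\tau)=0$. We may thus measure volume in $\mathcal E$ by the coordinates $t$ and $(\sigma_i)_{J_=}$, and replace $\cQ$ by any set whose sections parallel to $\mathcal E$ have unit volume. Such a set is $\{v_\cB\in\mathcal D,\ 1<|v_i|<\e\ (i\in J_=)\}$. Then $|P|=\int_\cT\prod_{J_=}(\gamma_i-t/\upsilon_i)\d t$, each $i\in J_=$ contributes $4r_0(x_i,y_i)$, and each $i\in J_<$ contributes \eqref{fbm}. This is \eqref{R}.

If $w_*<0$, then $t=0$ and $u_\cB=v_\cB\in\Pi^\cB$, which accounts for the stated changes. In both cases Proposition \ref{clt} gives \eqref{lim}.

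If $I=\emptyset$, the third item is immediate from \eqref{R}. If $I=\{p\}$, integrate in \eqref{R} over all variables except $v_p$. The factor multiplying $K(x_p,y_p;v_p)$ is even, and it is homogeneous of degree
\[
\mu_p\wedge1-\upsilon_p\Big(w_*-\sum_{l\in I_1}c_l\Big)=1-2h_p .
\]
So \eqref{fbm} applies.

If $w_*\le0$, then $h=h^0$ for all $\gamma$. If $w_*>0$ and the $\tau_i$ are distinct, then $h_i>h_i^0$ for the smallest $\tau_i$, and $h_i<1$ for the largest. Were $h$ the same for all orderings, every $i$ would satisfy $h_i^0<h_i<1$. By \eqref{h}, at most one does. \hfill$\Box$

\begin{remark}
For $\mu=0$ and $k(\gamma)=0$, the limits \eqref{R} are in substance those of \cite{BDW}. For $d=2$, $\mu_1=0$ and $0\le\mu_2<1$, \eqref{h} gives the Hurst parameters of \cite[Thms.~1, 3]{S23}. For $d=2$, $\mu=0$, $w=\upsilon_1=\gamma_1=1$ and $\gamma_2\upsilon_2>1$, \eqref{R} gives the squared constant $4\pi\Lambda(1,0)(\gamma_2\upsilon_2-1)$. In \cite{S23} the last factor appears as $\gamma_2\upsilon_2$. The difference comes from the frequencies $|u_1|>1/\lambda$, which the Dirichlet kernel cuts off.
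\end{remark}

\begin{remark}
Let $\mu\ge0$, and let $\tilde f$ be a spectral density which is bounded outside each neighborhood of $0$ and satisfies $\tilde f/f\to1$ at $0$. Then $|\tilde f-f|\le\epsilon f+C_\epsilon\I(|u|>\delta_\epsilon)$ for any $\epsilon>0$. The last term contributes $O(\lambda^{|\gamma|-\min\gamma_i})$ to the covariance of the sums. So the limit for $\tilde f$ is that for $f$ whenever $2H(\gamma)>|\gamma|-\min\gamma_i$. This always holds if $\mu=0$.

Under LRND some such restriction is needed, also in \cite[Thm.~3]{S23}. Take $d=2$, $\mu_1=0<\mu_2<1$, $w=1+\mu_2/\upsilon_2<1/\upsilon_1$ and $\tilde f(u)=f(u)+(|u_1|-1)_+$. The added term contributes $(c+o(1))\lambda^{\gamma_2}r_0(x_1,y_1)(x_2\wedge y_2)$. It dominates when $\gamma_2/\gamma_1>(1+w\upsilon_1)/\mu_2$, which produces a second transition, to $B_{(0,1/2)}$.
\end{remark}

We turn to incongruous scaling.

\medskip
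\noi{\bf Assumption (F)$_{\rm LRD}$} \ $f(u)=\Lambda(Au)(1+o(1))$ as $u\to0$, where $A$ is an invertible matrix, $\Lambda$ is even and $(\upsilon,-1)$-homogeneous, and $\sum1/\upsilon_j>1$. Outside each neighborhood of $0$, $f$ is bounded.

\medskip
Renumber the columns and rows of $A$ so that $\gamma_1\le\dots\le\gamma_d$ and $\upsilon_1\le\dots\le\upsilon_d$. Gaussian elimination gives the Bruhat decomposition $A=A_-A_0A_+$. Here $A_-$ is lower triangular, $A_+$ is upper triangular with unit diagonal, and $A_0$ is a permutation matrix, say $A_0e_i=e_{j(i)}$. Obtain $\bar A_-$ from $A_-$ by setting to zero the entries $(j,l)$ with $\upsilon_j\ne\upsilon_l$. Obtain $\bar A_+$ from $A_+$ by setting to zero the entries $(i,l)$ with $\gamma_i\ne\gamma_l$. The function
\[
\Lambda'(u):=\Lambda(\bar A_-A_0u)
\]
is even and $(\upsilon',-1)$-homogeneous with $\upsilon_i'=\upsilon_{j(i)}$. Below, $I,J_<,\cB,\cT,\mathcal D$ refer to Theorem \ref{lrnd} for the density $\Lambda'$, with $\mu=0$ and $w=1$.

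\begin{theorem}\label{obl}
Let $X$ in \eqref{X} satisfy (F)$_{\rm LRD}$. Then:
\begin{itemize}
\item For every $\gamma$, \eqref{lim} holds with the normalization given by Theorem \ref{lrnd} for $\Lambda'$. The limit is Gaussian with covariance
\begin{equation}\label{Robl}
\Big(\int_\cT\d t\Big)\int_{\mathcal D\times\R^{J_<}}\prod_{i=1}^dK\big(x_i,y_i;(\bar A_+^{-1}v_{I\cup J_<})_i\big)\,\Lambda'(v_\cB)\,\d v .
\end{equation}
\item If the $\gamma_i$ are distinct, $V_\gamma$ is the same as for the density $\Lambda'$.
\item If all minors of $A$ are nonzero and the $\gamma_i$ are distinct, $V_\gamma$ is a multiple of an FBS whose Hurst vector depends on $\gamma$ only through the ordering of its coordinates.
\end{itemize}
\end{theorem}

Thus oblique axes act by permuting the exponents. For axes in general position, transitions can occur only on the hyperplanes $\gamma_i=\gamma_j$, whatever $\upsilon$ is. For planar moving averages this effect was found in \cite{PiS21}.

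\medskip
\noi{\bf Proof.} The matrix with entries $(A_-)_{jl}r^{1/\upsilon_l-1/\upsilon_j}$ tends to the invertible matrix $\bar A_-$ as $r\to0$. By homogeneity $\Lambda(A_-v)/\Lambda(\bar A_-v)\to1$ as $v\to0$. So $f(u)=\Lambda'(A_+u)(1+o(1))$.

Let $\Gamma_\lambda={\rm diag}(\lambda^{\gamma_i})$. Define measures on $\R^d$ by
\[
m_\lambda(\phi)=d_{\lambda,\gamma}^{-2}\,\lambda^{2|\gamma|}\int_{\Pi^d}\phi(\Gamma_\lambda u)f(u)\,\d u,
\]
and define $m'_\lambda$ in the same way with $\Lambda'$ in place of $f$. Let $\phi\ge0$ be continuous with compact support. Then $\lambda^{2|\gamma|}\phi(\Gamma_\lambda u)\le CW_\lambda(u)$. The proof of Theorem \ref{lrnd}, with this function in place of $\Delta_\lambda$, gives
\[
m'_\lambda(\phi)\to m'(\phi):=\Big(\int_\cT\d t\Big)\int_{\mathcal D\times\R^{J_<}}\phi(v_{I\cup J_<})\Lambda'(v_\cB)\,\d v .
\]
Since $\det A_+=1$ and $\Gamma_\lambda A_+\Gamma_\lambda^{-1}\to\bar A_+$,
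\[
m_\lambda(\phi)=(1+o(1))\,m'_\lambda\big(\phi\circ(\Gamma_\lambda A_+\Gamma_\lambda^{-1})^{-1}\big)\to m'(\phi\circ\bar A_+^{-1}).
\]

To control the tails, put $f_1(u)=1/\max_j|(Au)_j|^{\upsilon_j}$. We have $f\le Cf_1$ on $\Pi^d$, and $f_1\le Cf$ near $0$. The function $f_1$ is even and has convex superlevel sets. By Anderson's inequality \cite{An}, its integral over a translate of a centered box is at most its integral over that box. Hence, for all $v\in\R^d$ and large $\lambda$,
\[
m_\lambda(v+[-1,1]^d)\le Cm_\lambda([-1,1]^d)\le C .
\]
Now $R_{\lambda,\gamma}(x,y)=\int\lambda^{-2|\gamma|}\Delta_\lambda(\Gamma_\lambda^{-1}v)\,m_\lambda(\d v)$. The integrand converges locally uniformly to $\prod K(x_i,y_i;v_i)$, and it is bounded by $C\prod(1\wedge v_i^{-2})$ on the support of $m_\lambda$. The tails are thus uniformly small, and \eqref{Robl} follows. Proposition \ref{clt} gives \eqref{lim}.

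If the $\gamma_i$ are distinct, $\bar A_+$ is the identity. If moreover all minors of $A$ are nonzero, we can take $A_0$ to be the identity. Then the numbers $\tau_i=\gamma_i\upsilon_i$ increase strictly, and \eqref{h} applies. \hfill$\Box$

\section{Negative dependence}

\noi{\bf Assumption (F)$_{\rm ND}$} \ $f$ is continuous on $\Pi^d$ and $f(u)=\Lambda(Au)(1+o(1))$ as $u\to0$. Here $A$ is invertible, $\Lambda$ is even and $(\upsilon,1)$-homogeneous, and $\Lambda(0):=0$.

\medskip
Define
\begin{gather*}
\bar\upsilon_i=\min\{\upsilon_j:A_{ji}\ne0\},\qquad \bar A_{ji}=A_{ji}\I(\upsilon_j=\bar\upsilon_i),\qquad \bar\Lambda(u)=\Lambda(\bar Au),\\
\delta=\min_i\gamma_i(\bar\upsilon_i\wedge1),\qquad b_j(x,y)=(2\pi)^{d-1}r_0(x_j,y_j)\prod_{i\ne j}(x_i\wedge y_i).
\end{gather*}
Note that $\bar\Lambda(e_i)>0$ for all $i$. In this section $J_<,J_=,J_>$ are the sets of indices attaining the minimum $\delta$ with $\bar\upsilon_i<1$, $\bar\upsilon_i=1$ and $\bar\upsilon_i>1$, respectively.

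\begin{theorem}\label{nd}
Let $X$ in \eqref{X} satisfy (F)$_{\rm ND}$. Then:
\begin{itemize}
\item For every $\gamma$, \eqref{lim} holds with a Gaussian limit, $H(\gamma)=(|\gamma|-\delta)/2$ and $k(\gamma)=\I(J_=\ne\emptyset)$.
\item If $J_=\ne\emptyset$, then $R_\gamma=\sum_{j\in J_=}4\gamma_j\bar\Lambda(e_j)\,b_j$. Otherwise
\[
R_\gamma(x,y)=\int_{\R^d}\prod_{i=1}^dK(x_i,y_i;v_i)\,\bar\Lambda(v_{J_<})\,\d v+\sum_{j\in J_>}2b_j(x,y)\int_\Pi\frac{f(ve_j)}{|1-\e^{\i v}|^2}\,\d v .
\]
\item If a single index $j$ attains $\delta$, then $V_\gamma$ is a multiple of $B_h$ with $h_j=(1-\bar\upsilon_j)_+/2$ and $h_i=1/2$ for $i\ne j$.
\end{itemize}
\end{theorem}

\noi{\bf Proof.} Put $\bar\rho(u)=\sum|u_i|^{\bar\upsilon_i}$ and $g=f/\bar\rho$. The matrix with entries $A_{ji}r^{1/\bar\upsilon_i-1/\upsilon_j}$ tends to $\bar A$ as $r\to0$. By homogeneity, $g-\bar\Lambda/\bar\rho\to0$ at the origin. So $g$ is bounded, and it is continuous away from $0$. Write
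\[
\int\Delta_\lambda f\,\d u=\sum_{j=1}^d\Sigma_j,\qquad \Sigma_j:=\int\Delta_\lambda(u)|u_j|^{\bar\upsilon_j}g(u)\,\d u .
\]
The bound $|\Delta_\lambda|\le CW_\lambda$ gives $|\Sigma_j|\le C\lambda^{|\gamma|-\gamma_j(\bar\upsilon_j\wedge1)}T^{\I(\bar\upsilon_j=1)}$. Hence only $j\in J_=$ matter if $J_=\ne\emptyset$, and only $j\in J_<\cup J_>$ otherwise. In $\Sigma_j$ substitute $u_i=\lambda^{-\gamma_i}v_i$ for $i\ne j$. The same bound justifies dominated convergence in each of the following cases.

\smallskip
\noi{\it Case $j\in J_=$.} Here $\gamma_j=\delta$, and $\sum_{i\ne j}|u_i|^{\bar\upsilon_i}=O(\lambda^{-\delta})$ for fixed $v$. So $g(u)\to\bar\Lambda(e_j)$ uniformly in $T\lambda^{-\delta}<|u_j|<1/T$. The remaining $u_j$ contribute $O(\log T)$ to the integral in $u_j$. Since $\int_1^\infty\e^{\i\nu v}v^{-1}\d v$ converges for $\nu\ne0$,
\[
T^{-1}\int_\Pi|u|\,D_{[\lambda^{\gamma_j}x_j]}(u)\overline{D_{[\lambda^{\gamma_j}y_j]}(u)}\,\d u\to4\gamma_jr_0(x_j,y_j).
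\]
With \eqref{fbm} for $h=1/2$ this gives $d_{\lambda,\gamma}^{-2}\Sigma_j\to4\gamma_j\bar\Lambda(e_j)b_j$.

\smallskip
\noi{\it Case $j\in J_>$, $J_==\emptyset$.} For fixed $u_j\ne0$ and $v$ we have $|u_j|^{\bar\upsilon_j}g(u)\to f(u_je_j)$. The function $f(u_je_j)/u_j^2$ is integrable. The Riemann--Lebesgue lemma gives the $j$th term of the stated sum.

\smallskip
\noi{\it Case $j\in J_<$, $J_==\emptyset$.} Substitute also $u_j=\lambda^{-\gamma_j}v_j$. We have $\gamma_i\bar\upsilon_i\ge\delta$, with equality exactly on $J_<$. So $g(u)\to(\bar\Lambda/\bar\rho)(v_{J_<})$ for a.e.\ $v$. Multiplying by $|v_j|^{\bar\upsilon_j}$ and summing over $j\in J_<$ gives the stated integral.

\smallskip
The theorem now follows from Proposition \ref{clt} and \eqref{fbm}. \hfill$\Box$

\begin{remark}
All results above concern finite-dimensional distributions of sums over rectangles. We do not treat tightness, or the more general summation domains proposed in \cite{S23}. For a general $f\in\cF$, the exponent \eqref{dual} is explicit only once a resolution of the singularity has been computed.
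\end{remark}

\end{document}
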